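\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{nota}{Notation}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\check H}

\begin{document}

\title{Regular compact monoids and the Centralizing Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Centralizing Conjecture of Hofmann and Mostert for regular
metrizable monoids of finite dimension, with no restriction on the group of
units: in such a compact connected monoid, the identity is joined to the
kernel by an arc of idempotents commuting with every unit. In arbitrary
dimension, we show that the conjecture for finite groups acting on idempotent
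monoids is equivalent to the extreme amenability of $L_0(\varphi,G)$ for all
diffuse submeasures $\varphi$ and all compact groups $G$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{compact monoid} is a compact Hausdorff space $S$ with a continuous
associative product and an identity $1$. Its units form a compact group, and
it has a smallest ideal $K(S)$, the \emph{kernel}. We say that $S$ is
\emph{regular} if $x\in xSx$ for all $x\in S$, and that $S$ is a \emph{band} if
$x^2=x$ for all $x\in S$.

The \emph{Centralizing Conjecture} of Hofmann and Mostert (\cite{HM}, 1966)
asserts that if $S$ is connected, then the centralizer of the group of units
contains a connected submonoid meeting $K(S)$. In terms of automorphisms, the
problem is to show that a compact group acting on a compact connected monoid
with zero has a connected set of fixed points. This is known for connected
abelian groups (\cite{HM}), and the conjecture holds when the group of units is
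left normal (\cite{HMi}). A compact connected monoid with zero is acyclic, so
Smith theory handles finite $p$-groups. Acyclicity alone cannot handle all
groups, since the icosahedral group acts on a disc without fixed points
(\cite{FR}).

We prove the conjecture for \emph{all} compact groups when $S$ is regular,
metrizable and of finite dimension (Theorem \ref{teo:main} and Corollary
\ref{cor:units}). The proof has three steps. First, we join $\{1\}$ to a
submonoid containing the zero by a continuous increasing family of connected
invariant submonoids. Next, we show that the kernels in such a family contain
only trivial groups. Finally, the Borsuk--Ulam theorem shows that exactly one
decreasing path of idempotents runs through these kernels. Being unique, this
path is fixed.

We do not settle the conjecture in general; in particular, non-regular monoids
of finite dimension are not covered. However, we determine what it takes to
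remove the hypothesis on the dimension for bands. Let $L_0(\varphi,G)$ be the
group of measurable maps to a compact group $G$, with the topology of
convergence in a diffuse submeasure $\varphi$. Farah and Solecki proved that it
is extremely amenable if $G$ is solvable (\cite{FS}), and Sabok treated
arbitrary abelian groups (\cite{Sa}). The extension to other groups is asked
for in these papers and in \cite{PS}; to our knowledge it is open for every
non-solvable finite group. We show that, for each finite group, this problem is
equivalent to the conjecture for bands (Theorem \ref{teo:equiv}). Thus the
Centralizing Conjecture implies a positive answer for all compact groups
(Corollary \ref{cor:L0}).

\section{Compact monoids and families of submonoids}

\begin{nota}
All monoids from here on are compact and metrizable. Groups act on them
continuously and by automorphisms, and $S^G$ is the set of fixed points of $G$.
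Replacing a metric $d_0$ by $\sup_{a,b}d_0(axb,ayb)$, we get a metric $d$ on
$S$ such that
\[
d(axb,ayb)\leq d(x,y)\qquad\text{for all } a,b,x,y\in S .
\]
The closed non-empty subsets of $S$ carry the Hausdorff metric. The set $E(S)$
of idempotents is ordered by $e\leq f$ if $ef=fe=e$. We write $\Hc^*$ for
\v{C}ech cohomology with rational coefficients.
\end{nota}

We use the following classical facts on a compact monoid $T$ (\cite{HM},
\cite{Wa}).

\emph{i)} An element with a right inverse is a unit.

\emph{ii)} The kernel $K(T)$ is closed and contains an idempotent. If $e,e'$
are idempotents of $K(T)$, then $eTe$ is a compact group, and there are
$x\in eTe'$ and $y\in e'Te$ with $xy=e$, $yx=e'$. If $eTe$ is trivial, then
$K(T)$ is a \emph{rectangular band}:
\begin{equation}\label{eq:rect}
x^2=x,\qquad xuy=xy\qquad\text{for all } x,u,y\in K(T).
\end{equation}

\emph{iii)} (Wallace) If $T$ is connected and $e$ is an idempotent of $K(T)$,
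the restriction $\Hc^*(T)\to\Hc^*(eTe)$ is an isomorphism.

\emph{iv)} The quotient $T/I$ obtained by collapsing a closed ideal $I$ to a
point is a compact monoid with zero.

We also need Koch's theorem on arcs.

\begin{prop}[\cite{Ko}]\label{prop:koch}
Let $X$ be a compact metrizable space with a closed partial order, and
$W\subset X$ an open subset. Suppose that each $x\in W$ is a limit of points
$y<x$. Then each $x\in W$ is the origin of a strictly decreasing path
$[0,1]\to X$ which meets $X\setminus W$.
\end{prop}

\begin{defi}
A \emph{family} in $S$ is a continuous non-decreasing map $t\mapsto T_t$ from
$[0,1]$ to the set of closed connected submonoids of $S$, with $T_0=\{1\}$. We
set $K_t=K(T_t)$. A \emph{thread} of the family is a continuous map
$a:[0,1]\to E(S)$ such that $a(t)\in K_t$ for all $t$, and $a(t)\leq a(s)$ for
all $s\leq t$.
\end{defi}

\begin{lem}\label{lem:closed}
If $t_n\to t$, $x_n\in K_{t_n}$ and $x_n\to x$, then $x\in K_t$.
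\end{lem}

\begin{proof}
Let $y\in K_t$, and choose $y_n\in T_{t_n}$ tending to $y$. The ideal
$T_{t_n}y_nT_{t_n}$ of $T_{t_n}$ contains $x_n$. In the limit,
$x\in T_tyT_t=K_t$.
\end{proof}

\begin{prop}\label{prop:groups}
The kernels of a family are rectangular bands.
\end{prop}

\begin{proof}
A compact connected group $H$ is the inverse limit of its Lie quotients, and a
surjective homomorphism of compact connected groups is injective in rational
cohomology. Hence $\Hc^1(H)=0$ if and only if all Lie quotients of $H$ are
semisimple, and $H$ is trivial if moreover $\Hc^3(H)=0$. By ii) and iii), it is
enough to show that $\Hc^k(T_t)=0$ for all $t$, first for $k=1$ and then for
$k=3$.

Suppose that $\alpha\in\Hc^k(T_t)$ is non-zero. By the continuity of \v{C}ech
cohomology, there is a smallest $r\leq t$ such that $\alpha|_{T_r}\neq0$, and
$r>0$. Choose $s_n<r$ tending to $r$, and idempotents $e_n\in K_{s_n}$ which
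converge. Their limit $e$ is in $K_r$ by Lemma \ref{lem:closed}. The groups
$H_n=e_nT_{s_n}e_n$ converge to the group $H=eT_re$.

We can write $\alpha|_H=\pi^*\beta$, where $\pi:H\to L$ is a surjective
homomorphism to a Lie group and $\beta\neq0$. If $k=1$ we take for $L$ the
circle, since a multiple of $\alpha|_H$ is given by a character. If $k=3$, then
$L$ is semisimple by the case $k=1$. Define $\psi:T_r\to L$ by
$\psi(x)=\pi(exe)$. By iii),
\[
\alpha|_{T_r}=\psi^*\beta .
\]

Since $H_n\to H$ and $\psi|_H=\pi$, the distance from $\psi(xy)$ to
$\psi(x)\psi(y)$ tends to $0$ uniformly for $x,y\in H_n$, and $\psi(H_n)\to L$.
Embed $L$ in a unitary group. For small $\varepsilon$, a continuous unitary
$\varepsilon$-representation of a compact group is $O(\varepsilon)$-close to a
continuous representation, with an absolute constant (\cite{Ka}). A subgroup
contained in a small neighbourhood of $L$ is conjugated into $L$ by an element
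near the identity (\cite{MZ}). So there are continuous homomorphisms
$\rho_n:H_n\to L$ whose uniform distance to $\psi|_{H_n}$ tends to $0$. For
large $n$, the maps $\rho_n$ and $\psi|_{H_n}$ are homotopic.

The closed connected subgroups $\rho_n(H_n)$ converge to $L$, so they equal $L$
for large $n$. This is clear for the circle. If $L$ is semisimple, it holds
because the tuples generating a dense subgroup contain a non-empty open subset
of $L^{\dim L}$ (\cite[thm.~2.1]{BG}). Therefore
$\alpha|_{H_n}=\rho_n^*\beta\neq0$. As $H_n\subset T_{s_n}$, this contradicts
the choice of $r$.
\end{proof}

\begin{lem}\label{lem:exist}
Every family has a thread.
\end{lem}

\begin{proof}
Fix $n$ and choose $z_i\in K_{i/n}$ for $1\leq i\leq n$. Put $w_0=1$ and
$w_i=w_{i-1}z_iw_{i-1}$. Then $w_i\in K_{i/n}$, so $w_i$ is idempotent, and
$w_i\leq w_{i-1}$. Let $a_n(t)=w_{\lfloor nt\rfloor}$, and let $a$ be the
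pointwise limit of the $a_n$ along a free ultrafilter. The map $a$ is
non-increasing, and $a(t)\in K_t$ by Lemma \ref{lem:closed}.

Suppose that $t_n\to t$ and $a(t_n)\to y$. Then $y\in K_t$, and $y$ is
comparable with $a(t)$. By \eqref{eq:rect}, comparable elements of $K_t$ are
equal. Thus $a$ is continuous.
\end{proof}

So far the dimension has played no role. We now use it, by applying the
Borsuk--Ulam theorem to signed partitions of an interval, as in the
Hobby--Rice theorem (\cite{HR}).

\begin{prop}\label{prop:unique}
If $S$ has finite dimension, every family in $S$ has exactly one thread.
\end{prop}

\begin{proof}
Embed $S$ topologically in some $\R^N$, and let $a,b$ be threads. For
$s\leq t$, call the pair $(s,t)$ \emph{good} if
\[
a(t)=a(s)\,b(t)\,a(t).
\]

\emph{For every $t>0$ there is a good pair $(s,t)$ with $s<t$.}
Consider the sphere of all $\tau=(\tau_0,\dots,\tau_N)$ with
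$\sum|\tau_i|=t$. Put $t_i=|\tau_0|+\dots+|\tau_i|$. Let $c_i=a$ if $\tau_i>0$
and $c_i=b$ if $\tau_i<0$; if $\tau_i=0$, let $c_i$ be either thread. Put also
$t_{-1}=0$, $t_{N+1}=t$ and $c_{-1}=c_{N+1}=a$, and define
\[
P(\tau)=c_{-1}(t_{-1})\,c_0(t_0)\cdots c_N(t_N)\,c_{N+1}(t_{N+1}).
\]
This does not depend on the choices. Indeed, if $\tau_i=0$, then
$c_{i-1}(t_{i-1})$, $c_i(t_i)$ and $c_{i+1}(t_i)$ lie in $K_{t_i}$, and
$c_{i+1}(t_{i+1})=c_{i+1}(t_i)c_{i+1}(t_{i+1})$. By \eqref{eq:rect}, the factor
$c_i(t_i)$ can be deleted. Since $P$ is continuous on each closed orthant, it
is continuous.

By the Borsuk--Ulam theorem, $P(\tau)=P(-\tau)$ for some $\tau$. Let $j$ be the
last index with $\tau_j\neq0$; we may suppose that $\tau_j>0$. Put
$s=t_{j-1}<t$. The equality reads
\[
u\,a(t)=u'\,b(t)\,a(t),\qquad u,u'\in K_s .
\]
Multiply on the left by $a(s)$. By \eqref{eq:rect},
\[
a(s)u\,a(t)=a(s)u\,a(s)a(t)=a(t),\qquad
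a(s)u'b(t)=a(s)u'b(s)b(t)=a(s)b(t).
\]
Hence $(s,t)$ is good.

\emph{If $(r,s)$ and $(s,t)$ are good, so is $(r,t)$.} Indeed,
\[
a(t)=a(s)b(t)a(t)=a(r)\,b(s)a(s)b(s)\,b(t)a(t)=a(r)b(t)a(t).
\]

Now fix $t$. The set of $s$ such that $(s,t)$ is good is closed and contains
$t$. By the two claims, its smallest element is $0$. Since $a(0)=1$, we get
$a(t)=b(t)a(t)$. The same argument in the opposite monoid gives
$a(t)=a(t)b(t)$. Therefore $b(t)=b(t)a(t)b(t)=a(t)$.
\end{proof}

\section{Regular monoids}

In this section we construct a family of invariant submonoids. Regularity
enters only through the first lemma.

\begin{lem}\label{lem:idem}
Let $S$ be a connected regular monoid with zero, and $e\neq0$ an idempotent.
There is a strictly decreasing path $f:[0,1]\to E(S)$ from $e$ to $0$.
\end{lem}

\begin{proof}
The monoid $M=eSe$ is connected, and its group of units is closed and does not
contain $0$. So this group is not open, and by translation it is not a
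neighbourhood of $e$ in $M$. Choose non-units $x_n\in M$ tending to $e$, and
$y_n\in S$ with $x_ny_nx_n=x_n$. Replacing $y_n$ by $ey_ne$ and passing to a
subsequence, we may suppose that $y_n\to y$ in $M$. Then $y=eye=e$. The
idempotents $x_ny_n\in M$ tend to $e$, and they differ from $e$ by i).

Thus every non-zero idempotent is a limit of smaller ones, and Proposition
\ref{prop:koch} applies to $E(S)\setminus\{0\}\subset E(S)$.
\end{proof}

The next lemma is a form of the classical fact that stable, or inner, points
are dense in a compact space of finite dimension (\cite{BJ}, \cite{LM}). We
include a proof.

\begin{lem}\label{lem:inner}
Let $M$ be a monoid of finite dimension with identity $e$, and let
$\varepsilon>0$. There are $c\in M$ with $d(c,e)<\varepsilon$, and $\delta>0$,
such that $c\in w(1)M$ for every path $w:[0,1]\to M$ which starts at $e$ and
stays within distance $\delta$ of $e$.
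\end{lem}

\begin{proof}
For $U\subset M$ open, write $\Hc^n_c(U)=\Hc^n(M,M\setminus U)$. Let $O$ be the
open ball of radius $\varepsilon$ around $e$. At least one of $O$ and
$O\setminus\{e\}$ has non-zero cohomology with compact supports. As $M$ has
finite dimension, there is a largest $n$ such that $\Hc_c^n(U)\neq0$ for some
open $U\subset O$. Fix such a $U$.

By the Mayer--Vietoris sequence and the maximality of $n$, the space
$\Hc^n_c(U)$ is spanned by the images of the $\Hc^n_c(V)$, for $V$ in any open
cover of $U$. Hence there is $c\in U$ such that $\Hc^n_c(V)\to\Hc^n_c(U)$ is
non-zero for every open neighbourhood $V\subset U$ of $c$. Choose $\delta$ so
that $U$ contains the ball of radius $3\delta$ around $c$.

Suppose that $w$ is a path as in the statement and that $c\notin w(1)M$. Let
$V$ be an open ball around $c$, of radius less than $\delta$, disjoint from
$w(1)M$. The maps $x\mapsto w(s)x$ move points by at most $\delta$, so they
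form a homotopy of maps of pairs
\[
(M,M\setminus U)\longrightarrow(M,M\setminus V).
\]
For $s=0$ we have the inclusion, which is non-zero on $\Hc^n$. For $s=1$ the
image lies in $M\setminus V$, so the induced map is zero. This is a
contradiction.
\end{proof}

\begin{prop}\label{prop:enlarge}
Let a compact group $G$ act on a connected regular monoid $S$ with zero, of
finite dimension. Let $T$ be a closed connected $G$-invariant submonoid with
$0\notin T$. For every $\varepsilon>0$ there is a closed connected
$G$-invariant submonoid $T'\supsetneq T$ at distance at most $2\varepsilon$
from $T$.
\end{prop}

\begin{proof}
Let $e$ be an idempotent of $K(T)$, and put $H=eTe$, $M=eSe$. Take the path $f$
of Lemma \ref{lem:idem}, and take $c,\delta$ as in Lemma \ref{lem:inner}. For
$g\in G$, the idempotent $g(e)$ lies in $K(T)$. By ii), the compact set
\[
D=\{(g,x,y)\ :\ g\in G,\ x\in eTg(e),\ y\in g(e)Te,\ xy=e,\ yx=g(e)\}
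\]
projects onto $G$. For $p=(g,x,y)\in D$, put
\[
w_p(s)=x\,g(f(s))\,y .
\]
Since $g(f(s))\leq g(e)$, this is a path of idempotents of $M$ starting at $e$.
By compactness there is $\sigma>0$ such that $d(w_p(s),e)<\delta$ for all
$p\in D$ and $s\leq\sigma$. Then $c\in w_p(s)M$ by Lemma \ref{lem:inner}, and
so $w_p(s)c=c$.

Let $N$ be the closed submonoid of $M$ generated by the $w_p(s)$ with $p\in D$,
$s\leq\sigma$. It is connected, being generated by paths through $e$. Every
$w\in N$ satisfies $wc=c$, whence
\begin{equation}\label{eq:small}
d(w,e)\leq d(we,wc)+d(c,e)<2\varepsilon .
\end{equation}
If $h\in H$ and $(g,x,y)\in D$, then $(g,hx,yh^{-1})\in D$. So $H$ normalizes
$N$, and
\[
NTN=N(eTe)N=NH\subset NT .
\]
It follows that $T'=T\cup TNT$ is a closed connected submonoid. By
\eqref{eq:small}, it lies within $2\varepsilon$ of $T$.

We have $g(f(s))=y\,w_p(s)\,x$. Hence $T'$ is the closed submonoid generated by
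$T$ and the $g(f(s))$ with $g\in G$, $s\leq\sigma$; in particular it is
$G$-invariant. Finally $f(\sigma)\notin T$, since $e$ is the only idempotent of
the group $eTe$.
\end{proof}

\begin{teo}\label{teo:main}
Let $S$ be a compact connected metrizable monoid with zero, regular and of
finite dimension, and let a compact group $G$ act on $S$. Then $1$ and $0$ are
joined by a non-increasing path of $G$-fixed idempotents. In particular, $S^G$
is path connected.
\end{teo}

\begin{proof}
We may suppose that $0\neq1$. The closed connected $G$-invariant submonoids of
$S$ form a compact metric space, which we order by reverse inclusion. Those not
containing $0$ form an open subset. By Propositions \ref{prop:enlarge} and
\ref{prop:koch}, there is a family $(T_t)$ of $G$-invariant submonoids with
$0\in T_1$.

Let $a$ be a thread of this family (Lemma \ref{lem:exist}). Then $a(0)=1$, and
$a(1)=0$ because $K_1=\{0\}$. For each $g\in G$, the map $g\circ a$ is also a
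thread, so $g\circ a=a$ by Proposition \ref{prop:unique}. Any $z\in S^G$ is
joined to $0$ in $S^G$ by the path $t\mapsto z\,a(t)$.
\end{proof}

\section{Bands of arbitrary dimension}

Bands are regular, so Theorem \ref{teo:main} applies to those of finite
dimension. We now compare the general case with the problem on groups of
measurable maps.

\subsection{Groups of measurable maps}

\begin{defi}
A \emph{submeasure} on a Boolean algebra $\mathcal A$ of sets is a monotone
subadditive function $\varphi:\mathcal A\to[0,\infty)$ with
$\varphi(\emptyset)=0$. It is \emph{diffuse} if, for every $\varepsilon>0$, the
underlying set has a finite partition into members of $\mathcal A$ with
$\varphi<\varepsilon$.

For a compact group $G$, let $L(\varphi,G)$ be the group of $G$-valued
$\mathcal A$-step functions. The basic neighbourhoods of its identity are the
sets of $f$ with $\varphi(\{f\notin U\})<\varepsilon$, where $U$ is a
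neighbourhood of $1$ in $G$. We identify $G$ with the subgroup of constant
functions.
\end{defi}

A topological group is \emph{extremely amenable} if each of its continuous
actions on a non-empty compact Hausdorff space has a fixed point. The group
$L_0(\varphi,G)$ is the Hausdorff completion of $L(\varphi,G)$, and one is
extremely amenable if and only if the other is. We say that $G$ has
\emph{property} (E) if this holds for every diffuse $\varphi$.

The left and right uniformities of $L(\varphi,G)$ coincide. A group $L$ with
this feature is extremely amenable if and only if the following holds
(\cite[\S2.1]{Pe}):

\begin{itemize}
\item[$(*)$] for every uniformly continuous map $F$ from $L$ to a compact
metric space, every finite $A\subset L$ and every $\varepsilon>0$, there is
$f\in L$ with $d(F(af),F(f))<\varepsilon$ for all $a\in A$.
\end{itemize}

\begin{prop}\label{prop:EtoB}
Let $\Gamma$ be a finite group with property {\rm (E)}, acting on a connected
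band $S$ with zero. Then $S^\Gamma$ is connected.
\end{prop}

\begin{proof}
Write $x\sim y$ if $xyx=x$ and $yxy=y$. This is a congruence, its classes are
rectangular bands, and the quotient is commutative (\cite{Mc}). We may suppose
that $0\neq1$. Take a decreasing path $a$ from $1$ to $0$ (Lemma
\ref{lem:idem}). Put $b(t)=\prod_{\gamma\in\Gamma}\gamma(a(t))$, in a fixed
order, and let $J_t$ be the class of $b(t)$.

Each $J_t$ is $\Gamma$-invariant, $J_0=\{1\}$, $J_1=\{0\}$, and
$J_sJ_t\cup J_tJ_s\subset J_t$ for $s\leq t$. The set of pairs $(x,t)$ with
$x\in J_t$ is closed. So by compactness and \eqref{eq:rect}, for each
$\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:almost}
d(xuy,xy)\leq\varepsilon
\end{equation}
whenever $x,u,y$ lie in classes $J_r$ whose indices differ by at most $\delta$.

We show that each $J_t$ contains a fixed point. Let $t>0$, and let $\mathcal A$
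be generated by the half-open dyadic subintervals of $(0,t]$. For a step
function $f$ with values in $\Gamma$, put $t_i=it/2^n$ and
$x_i=f(t_i)\bigl(b(t_i)\bigr)$, and
\[
F_n(f)=x_1x_2\cdots x_{2^n}\cdots x_2x_1\in J_t .
\]
Let $F$ be the pointwise limit of the $F_n$ along a free ultrafilter. It is
$\Gamma$-equivariant. The formula
\[
\varphi(A)=\sup\{d(F(f),F(f'))\ :\ f=f'\text{ outside }A\}
\]
defines a submeasure, and $F$ is uniformly continuous on $L(\varphi,\Gamma)$.

Let $A$ be a dyadic interval of length less than $\delta/2$. The letters $x_i$
with $t_i\in A$ form at most two blocks in the word $F_n(f)$. Add the letter
$1\in J_0$ at both ends of the word. For large $n$, \eqref{eq:almost} shows
that deleting one block changes the product by at most $\varepsilon$. Hence
$\varphi(A)\leq4\varepsilon$, and $\varphi$ is diffuse. By $(*)$ and
compactness, there is a fixed point $z_t\in J_t$.

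Now take $n>1/\delta$, and put $w_0=1$, $w_i=w_{i-1}z_{i/n}w_{i-1}\in J_{i/n}$.
These are fixed points, $w_n=0$, and $d(w_i,w_{i-1})\leq\varepsilon$ by
\eqref{eq:almost}. As $\varepsilon$ is arbitrary, $1$ and $0$ lie in the same
component $C$ of the compact monoid $S^\Gamma$. For $z\in S^\Gamma$, the
connected set $zC$ contains $z$ and $0$.
\end{proof}

\subsection{Construction of bands}

\begin{defi}
Let a finite group $\Gamma$ act on a non-empty compact metric space $X$. An
\emph{$\varepsilon$-operation} on $X$ is a continuous equivariant map
$m:X^k\to X$, for some $k\geq2$, whose value moves by at most $\varepsilon$
when any one variable is changed arbitrarily.
\end{defi}

\begin{example}
On a compact convex subset of a Euclidean representation, the arithmetic mean
of $k$ points is an $\varepsilon$-operation for large $k$. In this case
$\Gamma$ has a fixed point.
\end{example}

\begin{lem}\label{lem:sphere}
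Let $\Gamma$ be a finite group without property {\rm (E)}. There are a diffuse
submeasure $\varphi$, a Euclidean representation of $\Gamma$ whose unit sphere
$X$ has no fixed point, and a uniformly continuous $\Gamma$-equivariant map
$F:L(\varphi,\Gamma)\to X$.
\end{lem}

\begin{proof}
Suppose that, for every diffuse $\varphi$, the constant functions have a common
fixed point in every compact $L(\varphi,\Gamma)$-space. A finite partition
$(A_i)$ decomposes $L(\varphi,\Gamma)$ as the product of the groups
$L(\varphi|_{A_i},\Gamma)$. Taking fixed points in one factor after another, we
find a point fixed by all functions which are constant on each $A_i$. By
compactness, $L(\varphi,\Gamma)$ has a fixed point. This contradicts the
hypothesis.

So some $L(\varphi,\Gamma)$ acts on a compact space $Y\neq\emptyset$ with
$Y^\Gamma=\emptyset$. By compactness, there is a continuous map $h:Y\to\R^N$
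which is constant on no $\Gamma$-orbit. Project
$(h(\gamma^{-1}y))_{\gamma\in\Gamma}$ to the orthogonal complement of the
constant tuples, and normalize. This is an equivariant map from $Y$ to a sphere
$X$ without fixed points. We get $F$ by composing it with an orbit map.
\end{proof}

\begin{prop}\label{prop:oper}
Let $\Gamma$ be a finite group without property {\rm (E)}, all of whose proper
subgroups have it. Then the sphere $X$ of Lemma \ref{lem:sphere} has
$\varepsilon$-operations for every $\varepsilon>0$.
\end{prop}

\begin{proof}
Identify $X$ with the barycentric subdivision of the boundary of an invariant
polytope. Let $V$ be the set of vertices. They have invariant types
$0,\dots,l$, where $l=\dim X$, and the vertices of a simplex have distinct
types. Write $x=\sum_j\lambda_j(x)v_j(x)$, with $v_j(x)$ of type $j$. The
$\lambda_j$ are continuous and invariant, and $v_j$ is locally constant where
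$\lambda_j>0$.

Let $\varepsilon<1/4$. Choose $\delta$ such that $|F(f)-F(f')|<\varepsilon$
whenever $\varphi(\{f\neq f'\})<\delta$. Take a partition $A_1,\dots,A_k$ with
$k\geq2$ and $\varphi(A_i)<\delta$. Divide each $A_i$ into pieces
$A_{i,1},\dots,A_{i,n}$, possibly empty, with $\varphi(A_{i,r})<\delta/(k(l+1))$.

Define an equivariant map $q:X\to V^n$ by
\[
q(x)_r=v_j(x)\quad\text{if}\quad
\lambda_0(x)+\dots+\lambda_{j-1}(x)<r/n\leq\lambda_0(x)+\dots+\lambda_j(x).
\]
In a small neighbourhood of $x$, the $r$-th coordinate of $q$ is constant
unless $r/n$ is one of the partial sums at $x$. So at most $l+1$ coordinates of
$q$ vary there.

Next we map $V^{kn}$ to $X$. Choose a point $v_o$ in each orbit $o\subset V$.
Its stabilizer $H_o$ is a proper subgroup, so $\Lambda=\prod_oL(\varphi,H_o)$
is extremely amenable. Write each $v\in V$ as $s(v)v_{o(v)}$, with
$s(v)\in\Gamma$. For $u=(u_p)\in V^{kn}$, where $p=(i,r)$, and
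$y=(y_o)\in\Lambda$, define $f_u(y)\in L(\varphi,\Gamma)$ by
\[
f_u(y)=s(u_p)\,y_{o(u_p)}\quad\text{on }A_p .
\]
Since $\gamma s(v)\in s(\gamma v)H_{o(v)}$, we have
$\gamma f_u(y)=f_{\gamma u}(hy)$ for some $h\in\Lambda$ depending only on
$\gamma$ and $u$. Apply $(*)$ to this finite set of elements $h$ and to the map
$y\mapsto(F(f_u(y)))_u$. We obtain $y$ such that $\Phi(u)=F(f_u(y))$ satisfies
\[
|\gamma\Phi(u)-\Phi(\gamma u)|<\varepsilon\qquad\text{for all }\gamma,u .
\]

Put $\mu(x_1,\dots,x_k)=\Phi(q(x_1),\dots,q(x_k))$. Changing one variable moves
$\mu$ by less than $\varepsilon$, because $\varphi(A_i)<\delta$. By the choice
of the $A_{i,r}$, every point of $X^k$ has a neighbourhood on which $\mu$ stays
within $\varepsilon$ of its value at that point. A partition of unity gives a
continuous vector-valued map within $\varepsilon$ of $\mu$. Averaging over
$\Gamma$ gives an equivariant one within $2\varepsilon$ of $\mu$. Its
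normalization $m:X^k\to X$ is within $4\varepsilon$ of $\mu$, so $m$ is a
$9\varepsilon$-operation.
\end{proof}

We now iterate such operations along a tree. A recursion of this kind was used
by Tsirelson and Vershik for continuous products of probability spaces
(\cite{TV}).

\begin{prop}\label{prop:band}
Suppose that $X^\Gamma=\emptyset$ and that $X$ has $\varepsilon$-operations for
every $\varepsilon>0$. Then $\Gamma$ acts on a connected band $S$ with zero
$0\neq1$, in such a way that $S^\Gamma=\{0,1\}$.
\end{prop}

\begin{proof}
We choose operations $m_j:X^{k_j}\to X$ for $j\geq1$. Put $n_0=1$ and
$n_j=k_1\cdots k_j$. Applying $m_j$ to consecutive blocks gives a map
$X^{n_j}\to X^{n_{j-1}}$. By uniform continuity, we can choose the $m_j$
inductively so that changing one coordinate in $X^{n_j}$ moves the image in
$X^{n_i}$ by at most $2^{-j}$, for all $i<j$.

Let $\Omega=\varprojlim X^{n_j}$, a non-empty compact metrizable
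$\Gamma$-space. We index the coordinates $\omega(I)$ of level $j$ by the closed
intervals $I$ of the division of $[0,1]$ into $n_j$ equal parts. By the choice
of the $m_j$:

\begin{itemize}
\item[$(**)$] two points of $\Omega$ are equal if the number of coordinates of
level $j$ in which they differ is bounded independently of $j$.
\end{itemize}

Given $\omega,\omega'\in\Omega$ and $t\in[0,1]$, there is a unique point
$\omega|_t\omega'$ which agrees with $\omega$ on the intervals contained in
$[0,t]$, and with $\omega'$ on those contained in $[t,1]$. Uniqueness follows
from $(**)$. For existence, define $u_j\in X^{n_j}$ by $u_j(I)=\omega(I)$ if
$I\subset[0,t]$, and $u_j(I)=\omega'(I)$ otherwise. The image of $u_{j+1}$ in
$X^{n_j}$ differs from $u_j$ in at most one coordinate. So the images of the
$u_j$ in each $X^{n_i}$ converge, and the limits define the required point.

By $(**)$, the map $(\omega,\omega',t)\mapsto\omega|_t\omega'$ has a closed
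graph: a limit of its values has the prescribed coordinates on all intervals
not containing the limiting $t$. Hence it is continuous. On
$B=\Omega\times[0,1]$, put
\[
(\omega,t)(\omega',t')=(\omega|_t\omega',\max(t,t')).
\]
This product is continuous, equivariant and idempotent. The two bracketings of
$(\omega,t)(\omega',t')(\omega'',t'')$ agree on all intervals containing
neither $t$ nor $t'$, so the product is associative by $(**)$.

Let $S_1$ be the set of left translations $\ell_{\omega,t}$ of $B$, with the
uniform topology. Each $\ell_{\omega,0}$ is the identity map, so $S_1$ is a
compact band with identity. It is connected, thanks to the paths
$t\mapsto\ell_{\omega,t}$. The group $\Gamma$ acts on it by
$\gamma(\ell_{\omega,t})=\ell_{\gamma\omega,t}$. The translation
$\ell_{\omega,t}$ determines $t$ and the coordinates $\omega(I)$ with
$I\subset[0,t]$. Since $X^\Gamma=\emptyset$, the only fixed point of $S_1$ is
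the identity. We obtain $S$ by collapsing the closed invariant ideal
$\{\ell_{\omega,1}:\omega\in\Omega\}$.
\end{proof}

Putting these results together, we obtain:

\begin{teo}\label{teo:equiv}
For a finite group $\Gamma$, the following are equivalent:

{\rm a)} $L_0(\varphi,\Gamma)$ is extremely amenable for every diffuse
submeasure $\varphi$;

{\rm b)} for every action of $\Gamma$ on a compact connected metrizable band
$S$ with identity and zero, $S^\Gamma$ is connected.
\end{teo}

\begin{proof}
By Proposition \ref{prop:EtoB}, a) implies b). Suppose that a) fails, and let
$H\subset\Gamma$ be a minimal subgroup without property (E). By Propositions
\ref{prop:oper} and \ref{prop:band}, $H$ acts on a connected band $S$ with zero
and has exactly two fixed points. The $H$-equivariant maps $\Gamma\to S$ form a
band isomorphic to a finite power of $S$. The group $\Gamma$ acts on it by
right translations, with set of fixed points $S^H$. So b) fails.
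\end{proof}

\section{Some consequences}

We return to the original form of the conjecture, where the monoid need not
have a zero.

\begin{cor}\label{cor:units}
Let $S$ be a compact connected metrizable monoid, regular and of finite
dimension, and let a compact group $G$ act on $S$. Then $S^G$ contains a
compact connected chain of idempotents which contains $1$ and meets $K(S)$. In
particular, the Centralizing Conjecture holds for $S$.
\end{cor}

\begin{proof}
We may suppose that $1\notin K(S)$. The monoid $S/K(S)$ is connected, regular
and of finite dimension. Let $a$ be the path given by Theorem \ref{teo:main},
and let $t_0$ be the first time at which it reaches the zero. We regard
$a([0,t_0))$ as a subset of $S$. Its closure is a connected chain of fixed
idempotents, hence a submonoid, and it meets $K(S)$ by compactness. For the
last assertion, let the group of units act by conjugation.
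\end{proof}

\begin{cor}\label{cor:L0}
Condition {\rm b)} of Theorem \ref{teo:equiv} holds for all finite groups if
and only if $L_0(\varphi,G)$ is extremely amenable for every diffuse submeasure
$\varphi$ and every compact group $G$. Both statements follow from the
Centralizing Conjecture, even if it is restricted to regular metrizable monoids
with a finite group of units.
\end{cor}

\begin{proof}
For the first assertion we must pass from property (E) for finite groups to
property (E) for a compact group $G$. Let $U$ be an open neighbourhood of $1$
in $G$, and let $g_1U,\dots,g_nU$ be a cover of $G$ by the smallest possible
number of left translates of $U$. We use the classical marriage argument. For
$g\in G$, any $r$ of the sets $gg_iU$ together meet at least $r$ of the sets
$g_jU$, since otherwise we could form a smaller cover. So there is a
permutation $g'$ of $\{1,\dots,n\}$ with
\[
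gg_i\in g_{g'(i)}UU^{-1}\qquad\text{for all }i .
\]
The map $\sigma\mapsto g_{\sigma(1)}$ from the symmetric group $\mathfrak S_n$
to $G$ induces a uniformly continuous map
$\Pi:L(\varphi,\mathfrak S_n)\to L(\varphi,G)$. For $a\in L(\varphi,G)$, define
$a'$ pointwise. Then $\Pi(a'f)^{-1}a\,\Pi(f)$ takes its values in $UU^{-1}$ for
every $f$. Given $F$, $A$ and $\varepsilon$ as in $(*)$, we choose $U$ small
and apply $(*)$ to $F\circ\Pi$ and the $a'$, $a\in A$. This proves $(*)$ for
$L(\varphi,G)$.

Finally, suppose that a finite group $\Gamma$ fails to have property (E). The
proof of Theorem \ref{teo:equiv} gives a connected band $S$ with
$S^\Gamma=\{0,1\}$ and $0\neq1$. The monoid
\[
(S\rtimes\Gamma)/(\{0\}\times\Gamma)
\]
is connected and regular, and its group of units is $\Gamma$. The centralizer
of $\Gamma$ consists of the center of $\Gamma$ and the zero. It is finite, so
it contains no connected set through $1$ and $0$.
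\end{proof}

\begin{rem}
By Theorem \ref{teo:main}, any band with the properties stated in Proposition
\ref{prop:band} has infinite dimension. We do not know whether such a band
exists, even for the alternating group of degree $5$.
\end{rem}

\end{document}
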